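\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}
\newtheorem{as}{Assumption}
\newtheorem{pn}{Proposition}
\newtheorem{re}{Remark}
\newtheorem{lm}{Lemma}
\renewcommand{\thelm}{S\arabic{lm}}
\numberwithin{equation}{section}
\newcommand{\E}{{\rm E}}
\newcommand{\OP}{O_{\rm P}}
\newcommand{\oP}{o_{\rm P}}
\newcommand{\FX}{\mathcal F_{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Dimension Thresholds for\\ Fixed and Random Covariance Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In covariance regression, the covariance matrices of $n$ responses of dimension $p$ depend on explanatory variables through $K$ unknown parameters. Zou, Lan, Li and Tsai established asymptotic normality of the quasi-maximum likelihood estimator under random explanatory variables as $N=np\to\infty$. This article determines how fast $K$ may grow. For smooth models and for link models, the limit law holds when $K=o(N^{1/2})$, with only uniformly integrable fourth moments. For linear models with symmetric errors of zero excess kurtosis, which include normal errors, it holds when $K=o(N^{3/4})$. One example shows that both conditions are sharp. We then show that these thresholds belong to the estimator and not to the linear model. A cross-fitted weighted least squares estimator has the same expansion and limit law for all $K=o(N)$, and no estimator can have this expansion uniformly when $K$ is proportional to $N$. Under normality, an adjusted score reaches $K\le N^{1-\eta}$ for any $\eta>0$, even from a single response vector.
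\end{abstract}

\noindent\textit{MSC:} Primary 62H12; secondary 62F12, 62J02.\\
\textit{Keywords:} Covariance regression, diverging number of parameters, incidental parameters, quasi-maximum likelihood, random-$X$ regression.

\section{Introduction}

Covariance regression describes how the dependence among the components of a response changes with observed information. Let $Y_1,\dots,Y_n$ be $p$-dimensional responses with conditional mean zero. Let $X_1,\dots,X_n$ be explanatory variables of any form, generating the $\sigma$-algebra $\FX$. The model is
\begin{equation}\label{model}
\Cov[Y_i|\FX]=C_\beta(X_i),\qquad i=1,\dots,n,\qquad \beta\in\mathbb R^K .
\end{equation}
Zou, Lan, Li and Tsai (2025), henceforth ZLLT, studied (\ref{model}) in the Random-$X$ setting, where the $X_i$ are random and may be dependent. The Fixed-$X$ setting is the case of a trivial $\FX$. Their Theorem 1 states that, for fixed $K$, the quasi-maximum likelihood estimator (QMLE) is asymptotically normal with a sandwich covariance matrix as $N=np\to\infty$. In applications every candidate network or similarity matrix brings its own coefficient, so $K$ is often large. We ask for which $K$ the theorem remains true.

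\subsection{Covariance regression with many parameters: three examples}

The first example is the linear model $C_\beta(X_i)=\sum_k\beta^{(k)}X_i^{(k)}$, with symmetric $p\times p$ matrices $X_i^{(k)}$; see Anderson (1973), Zou et al.\ (2017) and Zwiernik et al.\ (2017).

The second is the link model $C_\beta(X_i)=g(\sum_k\beta^{(k)}X_i^{(k)})$. The choice $g(t)=e^t$ gives the model of Chiu et al.\ (1996), and $g(t)=t^{-2}$ gives network autoregressions with symmetric weights. The closest earlier result on diverging $K$ is due to Fan et al.\ (2022). For general matrix-valued links and sub-exponential errors, they obtained asymptotic normality of the QMLE when $n=1$ and $K=O(p^{\alpha})$ with $\alpha<1/4$. Gao et al.\ (2024) allow more predictors, but assume sparsity. ZLLT report that their supplement allows $K\to\infty$. Their main text gives no rate, and we have not had access to the supplement. Theorem \ref{t3} below limits any such result that covers linear models.

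The third example has $G$ independent strata, each with $m$ observations and its own parameters (Neyman and Scott, 1948). In such models, profile likelihood inference is valid for $G=o(m)$, and modified profile likelihood inference for $G=o(m^3)$ (Sartori, 2003). These ranges correspond to the exponents $1/2$ and $3/4$. The arguments there use the independence of the strata. The first two examples have no strata, and their matrices need not commute.

\subsection{Our contributions}

The rates in this summary refer to designs with leverage of order $K/N$; see Assumption \ref{a3}.

(I) We prove asymptotic normality of every linear contrast of the QMLE when $K=o(N^{1/2})$, for smooth models and for link models. For fixed $K$ this contains Theorem 1 of ZLLT. For scalar links and independent errors, it raises the exponent of Fan et al.\ (2022) from $1/4$ to $1/2$, and it requires only four moments. Conditions of this type go back to Huber (1973) and Portnoy (1988); see also He and Shao (2000). Our argument for smooth models is of the classical kind, whereas link models need a separate argument.

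(II) For linear models with symmetric errors of zero excess kurtosis, we show that the uncorrected QMLE remains asymptotically normal for $K=o(N^{3/4})$, without any stratification or commutativity. The vanishing of the leading bias for normal errors and fixed $K$ is an instance of a known property of mixture-flat models (Amari, 1985). Our task is to control all the other terms when $K\gg N^{1/2}$. We do so with a bound on contractions of traces, which adapts the method of Mingo and Speicher (2012); see also Bai and Silverstein (2010). We also prove that both thresholds are sharp, with no logarithmic gap.

(III) For linear models, we construct an estimator with the same expansion for all $K=o(N)$, and we show that this range is maximal. It uses cross-fitting (Schick, 1986; Chernozhukov et al., 2018) and needs $n\ge2$. For normal errors and any $n$, we reach $K\le N^{1-\eta}$ by iterating the score adjustment of Firth (1993). Iterated bias reduction has been used for stratified data by Dhaene and Jochmans (2024), and for functionals of i.i.d.\ normal samples by Koltchinskii and Zhilova (2021).

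\subsection{Organization of the paper}

Section 2 treats the QMLE and its two thresholds. Section 3 treats estimation beyond them, and Section 4 concludes. All proofs are in the supplementary material, which follows Section 4.

\section{Quasi-Maximum Likelihood Estimation with Many Parameters}

All limits are taken as $N=np\to\infty$, so that either $n$ or $p$ may stay fixed. Both $K$ and the true value $\beta_0$ may depend on $N$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order. Up to a constant, the quasi-log-likelihood is
\[
\ell(\beta)=-\frac12\sum_{i=1}^n\big\{\log\det C_\beta(X_i)+Y_i^\top C_\beta^{-1}(X_i)Y_i\big\}.
\]

\begin{as}\label{a1}
We have $Y_i=C_{\beta_0}^{1/2}(X_i)(\eps_{i1},\dots,\eps_{ip})^\top$. Given $\FX$, the $\eps_{ij}$ are independent, with mean zero, variance one and finite excess kurtosis $\kappa_{ij}=\E[\eps_{ij}^4|\FX]-3$. With probability tending to one, the matrices in (\ref{VO}) satisfy $V\succ0$ and $V+\Omega\succeq c_0V$ for a constant $c_0>0$.
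\end{as}

Here, with $A_i^{(k)}=\frac12C_{\beta_0}^{-1/2}(X_i)\{\partial C_{\beta_0}(X_i)/\partial\beta^{(k)}\}C_{\beta_0}^{-1/2}(X_i)$,
\begin{equation}\label{VO}
V=\frac2N\sum_{i}\big(\tr A_i^{(k)}A_i^{(l)}\big)_{K\times K},\qquad
\Omega=\frac1N\sum_{i,j}\kappa_{ij}\big(A^{(k)}_{i,jj}A^{(l)}_{i,jj}\big)_{K\times K}.
\end{equation}
These are $V_{np,\rm Q}$ and $\Omega_{np,\rm Q}$ of ZLLT. We do not require them to converge. Put $\sigma_a^2=a^\top(V^{-1}+V^{-1}\Omega V^{-1})a$. Our goal is to show that, for every sequence of nonzero $\FX$-measurable vectors $a$,
\begin{align}
\sqrt N\,a^\top\{\hat\beta-\beta_0-(NV)^{-1}\nabla\ell(\beta_0)\}/\sigma_a&=\OP(r_N)\quad\text{with }r_N\to0,\label{lin}\\
\sqrt N\,a^\top(\hat\beta-\beta_0)/\sigma_a&\stackrel d\longrightarrow\mathcal N(0,1).\label{clt}
\end{align}

\subsection{The square-root range under the Random-$X$ setting}

We consider two classes of models. In the first, $\partial_u$ denotes the derivative with respect to $\beta$ in the direction $u$.

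\begin{as}[Smooth models]\label{a2}
On a ball of fixed radius around $\beta_0$, $C_\beta(X_i)$ is positive definite and three times differentiable. There are $\FX$-measurable matrices $R_i={\rm diag}\{R_{i1},\dots,R_{ip}\}$ such that, on this ball, for all unit vectors $u$ and $r=1,2,3$,
\[
\pm\partial_u^r\{C_{\beta_0}^{1/2}(X_i)C_\beta^{-1}(X_i)C_{\beta_0}^{1/2}(X_i)\}\preceq R_i,\qquad
|\partial_u^3\log\det C_\beta(X_i)|\le\tr R_i .
\]
The variables $R_{ij}^2\eps_{ij}^4$ are uniformly integrable over $i,j,N$, and $V\succeq c_0I$ with probability tending to one.
\end{as}

Bounds that are uniform over directions can be restrictive when $K$ is large. The second class avoids them.

\begin{as}[Link models]\label{a3}
We have $C_\beta(X_i)=g(\sum_k\beta^{(k)}X_i^{(k)})$ with symmetric $X_i^{(k)}$. The function $g$ is fixed and real analytic near a fixed compact interval $\mathcal I$, with $g>0$ and $g'\ne0$ on $\mathcal I$. With probability tending to one, the eigenvalues of all the matrices $\sum_k\beta_0^{(k)}X_i^{(k)}$ lie in $\mathcal I$, the matrix $\Gamma=\sum_i(\tr X_i^{(k)}X_i^{(l)})_{K\times K}$ is invertible, and
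\begin{equation}\label{lev}
\max_i\Big\|\sum_{k,l}(\Gamma^{-1})_{kl}X_i^{(k)}X_i^{(l)}\Big\|\le\lambda
\end{equation}
for a nonrandom $\lambda=\lambda_N$. Finally, $\E[\eps_{ij}^41(|\eps_{ij}|>t)|\FX]\le\omega(t)$ for a fixed function $\omega$ with $\omega(t)\to0$ as $t\to\infty$.
\end{as}

For $p=1$, the left side of (\ref{lev}) is the largest diagonal entry of the hat matrix, so we call it the leverage. Taking traces shows that it is at least $K/N$. It is $O(K/N)$ under the usual coordinatewise conditions, namely that the $\|X_i^{(k)}\|$ are bounded and the eigenvalues of $\Gamma/N$ are bounded away from zero. Then $K\lambda\to0$ means $K=o(N^{1/2})$, and $K\lambda^3\to0$ means $K=o(N^{3/4})$.

\begin{tm}\label{t1}
Suppose that Assumption \ref{a1} holds, together with one of the following:
\begin{itemize}
\item[(a)] Assumption \ref{a2} and $r_N=K/\sqrt N\to0$;
\item[(b)] Assumption \ref{a3} and $r_N=\sqrt{K\lambda}\to0$.
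\end{itemize}
With probability tending to one, $\ell$ has a local maximizer $\hat\beta$ with $(\hat\beta-\beta_0)^\top V(\hat\beta-\beta_0)=\OP(K/N)$. Every root of $\nabla\ell=0$ with this rate satisfies (\ref{lin}) and (\ref{clt}). In case (a), so does every root with $\|\hat\beta-\beta_0\|=\oP(1)$.
\end{tm}

\begin{re}\label{r1}\rm
For fixed $K$, Assumptions 1--4 of ZLLT imply our Assumptions \ref{a1} and \ref{a2}; see Section S2. Hence their Theorem 1 follows from case (a) and the Cram\'er--Wold device. That theorem has to be read as a statement about the consistent root, because its assumptions contain no global identification condition. For example, they allow $C_\beta=\beta^2I_p$ on $\{1/2\le|\beta|\le2\}$, where $\ell$ is even. Global maximizers are treated in Proposition \ref{p1}.
\end{re}

\subsection{The three-quarters range for linear models}

We next take $g(t)=t$. The following result separates the effect of kurtosis from the remaining error.

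\begin{tm}\label{t2}
Suppose that Assumptions \ref{a1} and \ref{a3} hold with $g(t)=t$. Suppose that, given $\FX$, the $\eps_{ij}$ are symmetric, that their conditional moments of each order are bounded by a constant, and that $|\kappa_{ij}|\le\kappa$ for a nonrandom $\kappa=\kappa_N$. If
\[
r_N=\sqrt\lambda+\kappa\sqrt{K\lambda}+\sqrt{K\lambda^3}\to0,
\]
then, with probability tending to one, $\ell$ has a local maximizer $\hat\beta$ that satisfies (\ref{lin}) and (\ref{clt}). In particular, $K\lambda^3\to0$ suffices for normal errors.
\end{tm}

To identify this root, define
\[
\mathfrak B(M)=\{\beta:M^{-1}C_{\beta_0}(X_i)\preceq C_\beta(X_i)\preceq MC_{\beta_0}(X_i)\text{ for all }i\}.
\]

\begin{pn}\label{p1}
Let $g(t)=t$. With probability tending to one, $\hat\beta$ is the unique maximizer of $\ell$ over $\mathfrak B(M)$ in each of the following cases: (i) under the conditions of Theorem \ref{t1}(b), for any fixed $M>1$; (ii) under those of Theorem \ref{t2} with normal errors, for any fixed $M>1$; (iii) under those of Theorem \ref{t2}, for $M=5/4$.
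\end{pn}

Thus, in cases (i) and (ii), the theorems apply to the global QMLE when the eigenvalues of $C_\beta(X_i)$ are restricted to a fixed compact subinterval of $(0,\infty)$ that contains $\mathcal I$ in its interior.

\subsection{Sharpness of both thresholds}\label{ex}

Let $p=3$ and $n=Gm$, where $G$ is a power of two, and divide the units into $G$ groups of size $m$. Let $(h_{gk})$ be a $G\times G$ Hadamard matrix whose first column consists of ones. Put
\[
o_1=(1,1,0)^\top/\sqrt2,\quad o_2=(1,-1,0)^\top/\sqrt2,\quad o_3=(0,0,1)^\top,\quad A=o_3o_3^\top-o_1o_1^\top .
\]
For a unit $i$ in group $g$, let
\begin{equation}\label{exm}
C_\beta(X_i)=\sum_{k=1}^Gh_{gk}\big(\beta^{(k)}I_3+\beta^{(G+k)}A\big)=:\alpha_gI_3+\gamma_gA .
\end{equation}
Then $K=2G$, and $\beta^{(1)}$ and $\beta^{(G+1)}$ are the averages of the $\alpha_g$ and of the $\gamma_g$. Take $\beta_0=(1,0,\dots,0)^\top$, so that $C_{\beta_0}=I_3$. We have $\|X_i^{(k)}\|=1$, $V={\rm diag}\{I_G/2,I_G/3\}$ and $\lambda=5K/(4N)$. On $\mathfrak B(5/4)$, the bounds in Assumption 3 of ZLLT hold with constants that do not depend on $K$. Stacking the units gives the same model with $n=1$.

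\begin{tm}\label{t3}
In this model, let $m/\log N\to\infty$, let the errors be i.i.d., and let $\hat\beta$ maximize $\ell$ over $\mathfrak B(5/4)$.

(i) If the errors are bounded and symmetric, with excess kurtosis $\kappa\notin\{-2,0\}$, then
\[
\sqrt N\,\hat\beta^{(G+1)}+\{1+o(1)\}\frac{3\kappa}8\,\frac K{\sqrt N}\stackrel d\longrightarrow\mathcal N(0,\,3+9\kappa/8).
\]

(ii) If the errors are normal, then
\[
\sqrt N\,(\hat\beta^{(1)}-1)-\{1+o(1)\}\frac{K^2}{N^{3/2}}\stackrel d\longrightarrow\mathcal N(0,2).
\]
Here the $o(1)$ terms are nonrandom. Hence (\ref{clt}) holds for all $a$ if and only if $K=o(N^{1/2})$ in case (i), and if and only if $K=o(N^{3/4})$ in case (ii).
\end{tm}

The two shifts have the orders $|\kappa|\sqrt{K\lambda}$ and $\sqrt{K\lambda^3}$ that appear in Theorem \ref{t2}.

\section{Estimation beyond the Thresholds}

This section concerns the linear model. Theorem \ref{t3} shows that the QMLE fails through its bias, and we give two ways to remove that bias.

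\subsection{Cross-fitted weighted least squares estimation}

Split the units into two $\FX$-measurable folds. Let $V_1$ and $V_2$ be their contributions to $V=V_1+V_2$. Let $\tilde\beta_f$ be the ordinary least squares (OLS) estimator from fold $f$, which minimizes the sum of $\|Y_iY_i^\top-C_\beta(X_i)\|_F^2$ over that fold. Fix a smooth positive function $\varphi$ on $\mathbb R$ that equals $1/t$ on $\mathcal I$ and equals one outside a compact set. For a unit $i$ in fold $f$, put $Q_i=\varphi\{C_{\tilde\beta_{3-f}}(X_i)\}$, and define
\[
\hat\beta_f=\arg\min_\beta\sum_{i\in\text{fold }f}\tr\big[\{Q_i(Y_iY_i^\top-C_\beta(X_i))\}^2\big],\qquad
\check\beta=\frac{\hat\beta_1+\hat\beta_2}2 .
\]
Each $\hat\beta_f$ is a weighted least squares estimator in the sense of ZLLT, with weight $Q_i\otimes Q_i$, and has a closed form.

\begin{tm}\label{t4}
Suppose that Assumptions \ref{a1} and \ref{a3} hold with $g(t)=t$, and that $\|V^{-1/2}(V_1-V_2)V^{-1/2}\|\le\delta_N$ with probability tending to one. If $r_N=\sqrt\lambda+\delta_N\to0$, then $\check\beta$ satisfies (\ref{lin}) and (\ref{clt}).
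\end{tm}

The folds can be balanced exactly when the $X_i$ are equal and $n$ is even. More generally, let $V^{(i)}$ be the contribution of unit $i$. A split by fair coins, adjoined to $\FX$, gives $\delta_N\to0$ whenever $\log(2K)\max_i\|V^{-1/2}V^{(i)}V^{-1/2}\|=\oP(1)$. This follows from the bound for matrix Rademacher series in Tropp (2012).

For leverage of order $K/N$, Theorem \ref{t4} covers all $K=o(N)$. The next result shows that (\ref{lin}) cannot be taken further.

\begin{pn}\label{p2}
Consider model (\ref{exm}) with normal errors and fixed $m$, so that $K=2N/(3m)$. No estimator satisfies (\ref{lin}) for $a=(1,0,\dots,0)^\top$ along every sequence of true values with $\alpha_g=1$ and $\gamma_g\in\{0,1/4\}$.
\end{pn}

\subsection{Adjusted scores for normal errors}

When $n=1$ there are no folds. For normal errors, we instead solve
\begin{equation}\label{adj}
-2\nabla\ell(\beta)+\psi_2(\beta)+\dots+\psi_d(\beta)=0 .
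\end{equation}
The functions $\psi_\nu$ do not involve the responses. They are chosen successively so that the term of order $\nu$ in the formal expansion of the root has mean zero at every $\beta$. The recursion is given in Section S8. Let $\tilde C_i$ be the OLS fit of $C_{\beta_0}(X_i)$ from all the data.

\begin{tm}\label{t5}
Suppose that Assumptions \ref{a1} and \ref{a3} hold with $g(t)=t$ and conditionally normal errors. Fix $d\ge3$, and let $r_N=\sqrt\lambda+\sqrt{K\lambda^d}\to0$. With probability tending to one, (\ref{adj}) has exactly one root with $\max_i\|\tilde C_i^{-1/2}C_\beta(X_i)\tilde C_i^{-1/2}-I\|\le1/20$. This root satisfies (\ref{lin}) and (\ref{clt}).
\end{tm}

For leverage of order $K/N$, the condition is $K=o(N^{d/(d+1)})$.

\section{Conclusion}

The limit law of ZLLT holds for the QMLE up to $K=o(N^{1/2})$, and up to $K=o(N^{3/4})$ in linear models with symmetric errors of zero excess kurtosis. Neither range can be enlarged. In linear models with two balanced folds, the same expansion is available from another estimator throughout the maximal range $K=o(N)$.

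Two questions remain open. We do not know the exact threshold of the QMLE for skewed errors of zero excess kurtosis, for which only Theorem \ref{t1} applies. When $n=1$, we do not reach the whole range $K=o(N)$: Theorem \ref{t5} requires normality and a polynomial gap between $K$ and $N$.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Notation and a central limit theorem}

From now on $\E$, $\Var$ and $\Cov$ are conditional on $\FX$. We work on the $\FX$-measurable events, of probability tending to one, on which the assumed bounds hold. The symbol $\lesssim$ and the letter $c$ stand for constants that do not depend on $N$, $K$ or the design.

Stack the responses into $Y=C_0^{1/2}\eps\in\mathbb R^N$, with coordinates $j=1,\dots,N$. Write $C_\beta$, $X^{(k)}$ and $R$ for the corresponding block diagonal matrices, and $C_0=C_{\beta_0}$. Put $Z(A)=\eps^\top A\eps-\tr A$. For symmetric $A$ and $A'$,
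\begin{equation}\label{cov}
\Cov\{Z(A),Z(A')\}=2\tr AA'+\sum_j\kappa_jA_{jj}A'_{jj}.
\end{equation}
Let $J=2NV$, and use the coordinates $x=J^{1/2}(\beta-\beta_0)$. Define
\[
L(x)=-2\ell(\beta),\quad \Theta_x=C_0^{1/2}C_\beta^{-1}C_0^{1/2},\quad B_k=-\frac{\partial\Theta_x}{\partial x_k}\Big|_{x=0},\quad \Delta(x)=\sum_kx_kB_k,\quad \xi_k=Z(B_k).
\]
The $B_k$ are orthonormal in the Frobenius inner product, $\nabla L(0)=-\xi$ and $\E\nabla^2L(0)=I$. Moreover, $(NV)^{-1}\nabla\ell(\beta_0)=J^{-1/2}\xi$ and $\Cov\xi=2V^{-1/2}(V+\Omega)V^{-1/2}\succeq2c_0I$. Taking $b$ proportional to $J^{-1/2}a$, we see that (\ref{lin}) follows if $\ip b{\hat x-\xi}=\OP(r_N)$ for unit vectors $b$. Then (\ref{clt}) follows from Lemma \ref{l1} below.

\emph{Consequences of Assumption \ref{a2}.} If $\pm A\preceq R$, then $A=R^{1/2}UR^{1/2}$ with $\|U\|\le1$. Hence, for diagonal $D\succeq0$,
\begin{equation}\label{env}
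|A_{jj}|\le R_j,\qquad\|A\|\le\max_jR_j,\qquad\tr DA^2\le\|DR\|_F\|R\|_F .
\end{equation}
By (\ref{cov}), $\Var Z(A)\lesssim\sum_jR_j^2\E\eps_j^4=\OP(N)$. Since $R_j^2\le\E R_j^2\eps_j^4$, the $R_j^2$ are uniformly integrable, and $\max_jR_j=\oP(\sqrt N)$.

\emph{Consequences of Assumption \ref{a3}.} Write $\sum_k\beta^{(k)}X^{(k)}=W_0+H(x)$, where $H(x)=\sum_kx_kH_k$. In an eigenbasis of $W_0$, the derivative of $g$ multiplies each matrix entry by a divided difference of $g$. These differences are bounded and bounded away from zero, so $\Gamma\lesssim J\lesssim\Gamma$. The map $S\mapsto\sum_{k,l}S_{kl}X^{(k)}X^{(l)}$ preserves order and sends $J^{-1}$ to $\sum_kH_k^2$. After multiplying $\lambda$ by a constant, we therefore have $\sum_kH_k^2\preceq\lambda I$, $\|H(x)\|\le\sqrt\lambda\|x\|$ and $\|H(x)\|_F\lesssim\|x\|$. Thus, for every complex matrix $A$,
\begin{equation}\label{peel}
\sum_k\big(\|H_kA\|_F^2+\|AH_k\|_F^2\big)\lesssim\lambda\|A\|_F^2,\qquad\sum_k|\tr AH_k|^2\lesssim\|A\|_F^2 .
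\end{equation}
Also $\E|Z(A)|^2\lesssim\|A\|_F^2$, since the conditional fourth moments are bounded. For $f\in\{g,1/g,\log g\}$ and small $\|H\|$, Cauchy's formula on a fixed contour around $\mathcal I$ gives
\begin{equation}\label{cauchy}
f(W_0+H)=\sum_{r\ge0}\frac1{2\pi{\rm i}}\oint f(z)(z-W_0)^{-1}\{H(z-W_0)^{-1}\}^r\,dz .
\end{equation}
In particular, $\|\Delta(b)\|\lesssim\sqrt\lambda$ for unit $b$.

The next lemma is of a standard type; compare de Jong (1987).

\begin{lm}\label{l1}
Suppose that Assumption \ref{a1} holds, together with either Assumption \ref{a2}, or Assumption \ref{a3} and $\lambda\to0$. Then $\ip b\xi/\{\Var\ip b\xi\}^{1/2}\to\mathcal N(0,1)$ in distribution, for $\FX$-measurable unit vectors $b$.
\end{lm}

\begin{proof}
Let $B=\Delta(b)$, $\omega_j=\E\eps_j^41(|\eps_j|>t)$ and $\Lambda=\sum_j\{B_{jj}^2\omega_j+(B^2)_{jj}\omega_j^{1/2}\}$. We claim that $\|B\|=\oP(1)$, and that $\Lambda\to0$ in probability as $N\to\infty$ and then $t\to\infty$. Under Assumption \ref{a3} this is immediate. Under Assumption \ref{a2}, $\pm B\preceq cN^{-1/2}R$. So (\ref{env}) gives the first claim and $\Lambda\lesssim\Lambda_1+(\Lambda_1\tr R^2/N)^{1/2}$, where $\Lambda_1=N^{-1}\sum_jR_j^2\omega_j$. By uniform integrability, the unconditional mean of $\Lambda_1$ tends to zero as $t\to\infty$, uniformly in $N$.

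Let $\zeta_j$ be the centered version of $\eps_j1(|\eps_j|\le t)$. Treating the diagonal and off-diagonal terms separately gives $\Var(\eps^\top B\eps-\zeta^\top B\zeta)\lesssim\Lambda+t^{-2}$. Since $\Var Z(B)\ge2c_0$, it suffices to approximate the conditional law of $\zeta^\top B\zeta$ by a normal law for fixed $t$.

Let $U$ be the strictly lower triangular part of $B$. The martingale differences of $\zeta^\top B\zeta$ are $d_j=B_{jj}(\zeta_j^2-\E\zeta_j^2)+2\zeta_j(U\zeta)_j$. With constants depending on $t$,
\[
\sum_j\E d_j^4\lesssim\sum_j(B^2)_{jj}^2\le\|B\|^2 .
\]
The random part of the sum of conditional variances is $4\sum_j\{\E\zeta_j^2\,(U\zeta)_j^2+B_{jj}\E\zeta_j^3\,(U\zeta)_j\}$. Its variance is $\lesssim\|U\|_{S_4}^4+\|U\|^2$, where $S_4$ denotes the Schatten $4$-norm. Triangular truncation is bounded in $S_4$ uniformly in the dimension (Macaev's theorem; see Gohberg and Krein, 1970). Hence $\|U\|\le\|U\|_{S_4}\lesssim\|B\|_{S_4}\le\|B\|^{1/2}$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) now applies conditionally on $\FX$, along subsequences on which $\|B\|\to0$ almost surely.
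\end{proof}

\section{Proofs of Theorem \ref{t1} and Remark \ref{r1}}

\emph{Case (a).} We have $\|J^{-1/2}\|\lesssim N^{-1/2}$, and $\|J\|=\OP(N)$ by (\ref{env}). The entries of $\nabla^2L(0)-I$ are $Z(\partial_k\partial_l\Theta)$. By polarization, $\pm\partial_b\partial_k\Theta\preceq cN^{-1}R$. The variance bound after (\ref{env}) therefore gives
\[
\|\xi\|=\OP(\sqrt K),\quad\|\{\nabla^2L(0)-I\}b\|=\OP(\sqrt{K/N}),\quad\|\nabla^2L(0)-I\|_F=\OP(K/\sqrt N).
\]
On the ball of Assumption \ref{a2}, the third derivatives of $L$ in unit directions are bounded by $cN^{-3/2}(\eps^\top R\eps+\tr R)=\OP(N^{-1/2})$. Hence $\nabla^2L=I+\oP(1)$ uniformly on any ball of radius $o(\sqrt N)$ around $0$. If the radius is also much larger than $\sqrt K$, then with probability tending to one $L$ has exactly one critical point $\hat x$ in the ball. It is a minimizer, and $\|\hat x\|\le2\|\xi\|$. Taylor's formula now yields
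\[
\ip b{\hat x-\xi}=-\ip{\{\nabla^2L(0)-I\}b}{\hat x}+\OP(N^{-1/2}\|\hat x\|^2)=\OP(K/\sqrt N).
\]

\emph{Case (b).} Fix $M$, and put $\delta=M\sqrt{K\lambda}\to0$. On the ball $\|x\|\le M\sqrt K$ we have $\|H(x)\|\le\delta$, so (\ref{cauchy}) applies to $1/g$ and $\log g$. Separating means from fluctuations, we obtain, for unit $b$,
\begin{equation}\label{ser}
\ip b{\nabla L(x)}=\ip b{x-\xi}+\sum_{r\ge1}S_r[x^{\otimes r}]+\sum_{r\ge2}T_r[x^{\otimes r}] .
\end{equation}
The $(k_1,\dots,k_r)$ entry of $S_r$ is a sum of $O(r)$ contour integrals of terms $Z(A)$. That of $T_r$ is a similar sum of terms $\tr A$. In each term, $A$ is a product of $H(b),H_{k_1},\dots,H_{k_r}$, interlaced with bounded matrices that do not depend on the indices.

For $S_r$, remove the factors $H_{k_i}$ one at a time from the two ends of $A$, using the first bound in (\ref{peel}). For $T_r$, first remove one factor by the second bound in (\ref{peel}), and then proceed in the same way. This gives
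\[
\E\|S_r\|_F^2\le(c\lambda)^r,\qquad\|T_r\|_F^2\le(c\lambda)^{r-1}.
\]
On the ball, the first series in (\ref{ser}) is therefore bounded by a variable $\eta_b$ with $\E\eta_b^2\lesssim\delta^2$. The second is bounded by
\begin{equation}\label{det}
\sum_{r\ge2}(M\sqrt K)^{r-1}\|T_r[x,\cdot]\|_F\lesssim\delta\|x\|,
\end{equation}
where $T_r[x,\cdot]$ is $T_r$ with its first index contracted with $x$.

Apply the first bound to the $K$ coordinate vectors and the second to all $b$. This shows that $\|\nabla L(x)-x+\xi\|=\OP(\delta\sqrt K)$ uniformly on the ball. Since $\E\|\xi\|^2\lesssim K$, we have $\ip x{\nabla L(x)}>0$ on the whole boundary with probability at least $1-c/M^2-o(1)$. On that event the minimizer of $L$ over the ball is interior. As $M$ is arbitrary, a local maximizer of $\ell$ with the stated rate exists.

Now let $\hat x$ be any root with that rate. Let $\mathcal G$ be the event that it is a root in the ball, and put $w^2=\|\E\hat x\hat x^\top1_{\mathcal G}\|<\infty$. Then $\E\|T_r[\hat x,\cdot]\|_F^21_{\mathcal G}\le w^2\|T_r\|_F^2$. By (\ref{ser}) and the left side of (\ref{det}),
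\[
\big\{\E\ip b{\hat x-\xi}^21_{\mathcal G}\big\}^{1/2}\lesssim\delta(1+w)\quad\text{for every unit }b .
\]
Taking the supremum over $b$ gives $w\le c+c\delta(1+w)$, so $w\lesssim1$. The last display is therefore $O(\delta)$, which completes the proof. \qed

\emph{Proof of Remark \ref{r1}.} Let $K$ be fixed. Consider the coordinate derivatives of orders one to three of $C_0^{1/2}C_\beta^{-1}C_0^{1/2}$, and the matrix products whose traces form the third derivatives of $\log\det C_\beta$. Take their entrywise suprema over $\beta$. Assumption 3 of ZLLT bounds the row sums of the entrywise $L^q$ norms of each factor. Its condition on $\delta_c,\delta_0,\dots,\delta_3$ is what H\"older's inequality needs to bound the row sums of these products in $L^{2+\eta_2}$.

Let $R_j$ be a constant times the total of the $j$th row sums. A symmetric matrix is dominated by the diagonal matrix of its absolute row sums, so the inequalities in Assumption \ref{a2} hold. ZLLT also assume that $\eps_j$ is bounded in $L^{4+\eta_1}$, with $\eta_1\eta_2>8$. This is equivalent to $2/(2+\eta_2)+4/(4+\eta_1)<1$, so $R_j^2\eps_j^4$ is bounded in $L^q$ for some $q>1$. Their Assumption 4 gives the required bounds on $V$ and $V+\Omega$. \qed

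\section{Diagram bounds}

In the rest of the paper the model is linear. Then $\Theta_x=\{I+\Delta(x)\}^{-1}$ and $B_k=C_0^{-1/2}H_kC_0^{-1/2}$. After a further rescaling of $\lambda$, we may assume that $\sum_kB_k^2\preceq\lambda I$ and $\lambda\le1$. In this section the errors are as in Theorem \ref{t2}.

A \emph{loop} is a tensor $\tr(B_{k_1}D_1\cdots B_{k_r}D_r)$ with $r\ge2$, where the $D_i$ have bounded norm. A \emph{diagram} is a product of loops in which some indices are paired. Each pair, called a \emph{line}, is summed against a $K\times K$ matrix of bounded norm, usually the identity. The other indices are \emph{free}. The graph of a diagram has the loops as vertices and the lines as edges. The diagram is \emph{irreducible} if this graph is connected and has no bridge, that is, no edge whose removal disconnects it. A diagram with $v$ factors $B$ and $l$ loops has \emph{weight} $\lambda^{v/2-l}$.

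\begin{lm}\label{l2}
Consider a diagram of fixed size and weight $w$.
\begin{itemize}
\item[(i)] If it is irreducible and has no free index, its absolute value is $\lesssim Kw$.
\item[(ii)] If it is irreducible and has one free index, its Euclidean norm is $\lesssim\sqrt Kw$.
\item[(iii)] If it has two free indices, and pairing them makes it irreducible, its spectral norm is $\lesssim w$.
\end{itemize}
\end{lm}

\begin{proof}
Part (i) follows from (iii) by opening one line. In (iii), attach unit vectors $s$ and $t$ to the free indices. In (ii), attach a unit vector $t$ to the free index, and regard the matrix on one line as a new vertex $s$ with two indices. Its Frobenius norm is $\lesssim\sqrt K$.

In both cases, the graph on the loops, $s$ and $t$ is connected and bridgeless once an auxiliary edge $st$ is added. Such a graph can be built from a cycle through the auxiliary edge by successively adding ears. An ear is a path or a cycle that meets the part already built only at its ends.

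We arrange $s$, $t$ and the individual factors $B$ in a list. The initial cycle gives a path from $s$ to $t$, which enters each of its loops at one factor and leaves it at another. List $s$, then these loops in turn, and then $t$. Within a loop, list the entry factor, then the factors along one arc from entry to exit, then those along the other arc, and finally the exit factor.

Each later ear joins two different listed objects. Indeed, a factor carries only one line, $s$ has at most one unused line, and $t$ has none. Traverse the ear from the earlier object to the later one. Insert its loops, listed in the same way, directly after the earlier object.

Now regard each factor as an operator from the indices it shares with earlier objects to those it shares with later objects. The value of the diagram is obtained by applying these operators and the inserted matrices to $s$, each tensored with an identity, and pairing the result with $t$. An entry factor is the isometry $x\mapsto\Delta(x)\in\mathbb R^N\otimes\mathbb R^N$, and an exit factor is its adjoint. Each of the other $v-2l$ factors has one matrix index on either side. It is therefore the map $z\mapsto(B_kz)_{k\le K}$ or its adjoint, and has norm at most $\sqrt\lambda$. Multiplying these norms proves the lemma.
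\end{proof}

We next build random tensors from three kinds of \emph{vertices}. A vertex with $r$ indices and \emph{order} $\nu$ is assigned the weight $\lambda^{(r+\nu-2)/2}$. The three kinds are:
\begin{itemize}
\item $Z_r=Z(B_{k_1}\cdots B_{k_r})$ with $r\ge1$, of order one;
\item $t_r=\tr(B_{k_1}\cdots B_{k_r})$ with $r\ge3$, of order zero;
\item irreducible diagrams with $r\ge2$ free indices and weight at most $\lambda^{(r+\nu-2)/2}$, of order $\nu\ge2$. These are needed only in Section S8.
\end{itemize}

A \emph{tree} $\tau$ is defined recursively. Its value $F(\tau)\in\mathbb R^K$ is a vertex with one index left free, and with every other index contracted with the centered value $\Phi(\tau')=F(\tau')-\E F(\tau')$ of a smaller tree. The order $\nu$ of $\tau$ is the sum of the orders of its vertices. The numbers $r-2$ sum to $-1$ over the vertices of a tree, so the product of their weights is $\lambda^{(\nu-1)/2}\le1$.

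A \emph{network} consists of vertices joined by contractions into a connected bridgeless graph, possibly a single vertex. Each remaining index is either free or contracted with a centered tree.

\begin{lm}\label{l3}
The expectation of a fixed network is a finite linear combination of averages of irreducible diagrams. Their weights are at most the product $w$ of all the vertex weights, and at most $w\sqrt\lambda$ if the number of $Z$-vertices is odd. The same holds for $\E\Phi(\tau)\Phi(\tau)^\top$, with diagrams that become irreducible when their two free indices are paired.
\end{lm}

\begin{proof}
Expand every centering. This gives a sum over sets $S$ of tree edges, with sign $(-1)^{|S|}$. In the term for $S$, each component obtained by cutting $S$ uses its own independent copy of $\eps$. Next expand the expectations in joint cumulants. This gives a sum over partitions $\pi$ of the $Z$-vertices into blocks of size at least two.

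Call a tree edge uncrossed if no block of $\pi$ meets both the subtree below it and the complement of that subtree. The partition $\pi$ occurs in the term for $S$ exactly when all the edges in $S$ are uncrossed. The signs therefore cancel unless every tree edge is crossed. For the surviving partitions, merging each block into one vertex leaves a connected graph without bridges. For $\Phi(\tau)\Phi(\tau)^\top$, the same is true after the two root edges are joined.

It remains to write the cumulant of a block, ${\rm cum}\{Z(A_1),\dots,Z(A_s)\}$, as a combination of single loops. By the formula of Leonov and Shiryaev (1959), it is a sum over those partitions of the $2s$ positions of $\eps$ that connect all the $A_i$. Each part contributes one summation index $j$ and a cumulant $c_j$ of $\eps_j$. By symmetry, only parts of even size contribute. The multigraph with the parts as vertices and the $A_i$ as edges is thus connected with even degrees, and has an Euler circuit.

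A part of size $2e$ is visited $e$ times, at indices $j_1,\dots,j_e$. For independent vectors $\sigma^{(1)},\dots,\sigma^{(e-1)}$ of independent random signs,
\[
c_{j_e}1(j_1=\dots=j_e)=\E_\sigma\Big\{c_{j_e}\prod_{a<e}\sigma^{(a)}_{j_a}\sigma^{(a)}_{j_e}\Big\}.
\]
Hence each term is an average of traces of the $A_i$ or their transposes, taken along the circuit, with bounded diagonal matrices in between. Each such trace is a single loop.

Finally, a block of size $s$ has weight $\lambda^{(s-2)/2}$ times the product of the weights of its vertices. If the number of $Z$-vertices is odd, some block has $s\ge3$.
\end{proof}

We record three consequences of Lemmas \ref{l2} and \ref{l3}. First, for a tree of order $\nu$,
\begin{equation}\label{tree}
\|\E\Phi(\tau)\Phi(\tau)^\top\|\lesssim\lambda^{\nu-1},\qquad\|\E F(\tau)\|^2\lesssim K\lambda^{\nu-1},\qquad\E\|F(\tau)\|^2\lesssim K\lambda^{\nu-1}.
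\end{equation}
The middle bound improves to $K\lambda^3$ when $\nu=3$ and only the first two kinds of vertices occur.

Second, let $y$ be a fixed linear combination of centered trees, and let $q\ge4$ be even. Since $\tr\Delta(y)^q=t_q[y^{\otimes q}]$,
\begin{equation}\label{op}
\E\|\Delta(y)\|^q\lesssim K\lambda^{q/2-1}.
\end{equation}

Third, take $Z_r$ with $r\ge2$ or $t_r$ with $r\ge3$. Leave at least two indices free, and contract the others with $y$. Arrange the result as a matrix $T$ whose rows correspond to one free index. Then $\tr(TT^\top)^{q/2}$ is a sum of networks built on a cycle of $q$ vertices, each of weight at most $\sqrt\lambda$. Hence
\begin{equation}\label{hess}
\E\|T\|^q\lesssim K\lambda^{q/2}.
\end{equation}
These proofs are unchanged if fixed matrices of bounded norm are inserted between the factors.

\section{Proof of Theorem \ref{t2}}

Write $Z_r(x)=Z_r[x^{\otimes r}]$ and $t_r(x)=t_r[x^{\otimes r}]$. For $\|\Delta(x)\|<1$, the series for the inverse and the logarithm give
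\begin{equation}\label{Lser}
L(x)=L(0)-\ip\xi x+\tfrac12\|x\|^2+\sum_{r\ge2}(-1)^rZ_r(x)+\sum_{r\ge3}(-1)^r\Big(1-\frac1r\Big)t_r(x).
\end{equation}
Define $\Psi$ by $\nabla L(x)=x-\Psi(x)$, and let $\mathcal T$ be the span of the $B_k$. We shall use the property
\begin{equation}\label{star}
\|\Delta(x)\|+\sup_{H\in\mathcal T,\ \|H\|_F=1}\Big\{\|H(\Theta_x-I)\eps\|+\big|\|H\eps\|^2-1\big|\Big\}=\oP(1).
\end{equation}

\begin{lm}\label{l4}
Let $K\lambda^d\to0$ for a fixed $d\ge3$, and let $y$ be a fixed linear combination of centered trees. The following statements hold uniformly over $\|x-y\|\le1$. We have $\|\Delta(x)\|=\OP(\lambda^{1/4})$. The terms of degree greater than $12d+1$ in (\ref{Lser}) contribute $\OP(\lambda^d)$ to $\nabla L(x)$ and $\nabla^2L(x)$. Finally, $\|\nabla^2L(x)-I\|=\oP(1)$, and (\ref{star}) holds.
\end{lm}

\begin{proof}
Eventually $K\le\lambda^{-d}$. By (\ref{op}) with $q=4d+4$, the supremum $\theta$ of $\|\Delta(x)\|+\sqrt\lambda$ over the ball is $\OP(\lambda^{1/4})$. By (\ref{tree}), $\|x\|=\OP(\sqrt K)$ on the ball. Also $\|\Delta(z)\eps\|^2\le\|z\|^2\sum_k\|B_k\eps\|^2=\|z\|^2\OP(K)$ uniformly in $z$.

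A first or second derivative of the term of degree $r$, in unit directions, is a sum of $O(r^2)$ terms $\eps^\top A_1\cdots A_r\eps$ or $\tr A_1\cdots A_r$. Each $A_i$ is $\Delta(x)$, or $\Delta(b)$ for a unit $b$. Bound the inner factors by $\theta$, and the outer two by $\|A_i\eps\|$ or $\|A_i\|_F$. The terms with $r>12d+1$ then sum to $\OP(K^2\theta^{12d})=\OP(\lambda^d)$.

In the finitely many remaining terms of $\nabla^2L(x)-I$, substitute $x=y+h$. Each resulting term is a tensor $T$ as in (\ref{hess}), evaluated at vectors of norm at most one. By (\ref{hess}) with $q=2d$, all these terms are $\oP(1)$.

For (\ref{star}), note that $\|H\eps\|^2-\|H\|_F^2=Z(H^2)$ is the quadratic form of $Z_2$. Moreover,
\[
\|H(\Theta_x-I)\eps\|^2=\sum_{a,a'\ge1}(-1)^{a+a'}\eps^\top\Delta(x)^aH^2\Delta(x)^{a'}\eps .
\]
Each summand is $Z_r+t_r$ with $r\ge4$, with two indices contracted with the coefficients of $H$. The preceding two paragraphs apply to this series as well.
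\end{proof}

Define $f_\nu$ and $y_\nu$ recursively as follows. Give $y_\mu$ the order $\mu$. Let $f_\nu$ be the part of order $\nu$ in the formal series $\Psi(y_1+y_2+\cdots)$, and let $y_\nu=f_\nu-\E f_\nu$. Each term of $\Psi$ either contains a $Z$-vertex or is at least quadratic. Hence $f_\nu$ involves only $y_1,\dots,y_{\nu-1}$, and it is a finite linear combination of values of trees of order $\nu$. In particular, $y_1=f_1=\xi$.

Put $y=y_1+y_2+y_3$. By Lemma \ref{l4} with $d=3$,
\[
\nabla L(y)=-\E f_2-\E f_3+\text{(finitely many trees of order at least 4)}+\OP(\lambda^3).
\]
By (\ref{tree}) and the sentence after it, all the terms except $\E f_2$ have norm $\OP(\sqrt{K\lambda^3})$.

For a unit $b$ and $B=\Delta(b)$, (\ref{Lser}) gives
\[
\ip b{f_2}=-\sum_k\xi_kZ(BB_k+B_kB)+2\sum_{k,l}\xi_k\xi_l\tr BB_kB_l .
\]
Take expectations by (\ref{cov}). The two contributions that do not involve the $\kappa_j$ are $\mp4\sum_k\tr BB_k^2$, and they cancel. With $\Xi=\Cov\xi-2I$, which satisfies $\|\Xi\|\le\kappa$, we are left with
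\[
\E\ip b{f_2}=-2\sum_{k,j}\kappa_j(BB_k)_{jj}(B_k)_{jj}+2\sum_{k,l}\Xi_{kl}\tr BB_kB_l .
\]
Now $\sum_{k,l}(\tr BB_kB_l)^2\le\sum_k\|BB_k\|_F^2\le\lambda$. The Cauchy--Schwarz inequality therefore gives $\|\E f_2\|\le4\kappa\sqrt{K\lambda}$.

We have shown that $\|\nabla L(y)\|=\OP(\kappa\sqrt{K\lambda}+\sqrt{K\lambda^3})=\oP(1)$. By Lemma \ref{l4}, with probability tending to one, $x\mapsto x-\nabla L(x)$ is a $1/2$-contraction of the unit ball around $y$. Its fixed point $\hat x$ is a local minimizer of $L$, and $\|\hat x-y\|\le2\|\nabla L(y)\|$. Finally, $\ip b{y-\xi}=\ip b{y_2+y_3}=\OP(\sqrt\lambda)$ by (\ref{tree}). \qed

\section{Proof of Proposition \ref{p1}}

Property (\ref{star}) holds at $\hat x$ in all three cases. Under Theorem \ref{t2} it follows from Lemma \ref{l4}. Under Theorem \ref{t1}(b), we have $\|\Delta(\hat x)\|=\OP(\sqrt{K\lambda})$ and $\E\|Z_2\|_F^2\lesssim K\lambda$. For $\|H\|_F=1$, it follows that
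\[
\|H(\Theta_{\hat x}-I)\eps\|\lesssim\sqrt\lambda\,\|\Delta(\hat x)\eps\|=\OP(\sqrt{K\lambda}).
\]

Let $x$ correspond to a point of $\mathfrak B(M)$. Put $H=\Delta(x-\hat x)$, $\hat\Theta=\Theta_{\hat x}$ and $\chi(h)=h-\log(1+h)$. Since $\Theta_x=\hat\Theta-\hat\Theta H\hat\Theta+\hat\Theta H\Theta_xH\hat\Theta$ and $\nabla L(\hat x)=0$,
\begin{align}
L(x)-L(\hat x)&=\|\Theta_x^{1/2}H\hat\Theta\eps\|^2-\tr\chi(\hat\Theta^{1/2}H\hat\Theta^{1/2})\notag\\
&=\|(I+H)^{-1/2}H\eps\|^2-\tr\chi(H)+\oP(1)\|H\|_F^2 .\label{breg}
\end{align}
The second equality holds uniformly in $x$. It uses (\ref{star}) and the fact that the spectrum of $I+H$ lies in $[1/(2M),2M]$.

If $\|H\|\le0.3$, the first term in (\ref{breg}) is at least $\{1/1.3-\oP(1)\}\|H\|_F^2$, while $\tr\chi(H)\le0.64\|H\|_F^2$. So $L(x)>L(\hat x)$ unless $x=\hat x$. This proves (iii).

In cases (i) and (ii), it remains to treat $\|H\|>0.3$, which forces $\|H\|_F>0.3\lambda^{-1/2}$. On the relevant interval,
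\[
h^2/(1+h)-\chi(h)=\log(1+h)-h/(1+h)\ge c_Mh^2
\]
for some $c_M>0$. It therefore suffices to prove the following for each small $t>0$. With probability tending to one, all these $H$ satisfy
\begin{equation}\label{low}
\|(I+H)^{-1/2}H\eps\|\ge\|(I+H)^{-1/2}H\|_F-ct\|H\|_F ,
\end{equation}
where $c$ does not depend on $t$.

For dyadic $\rho\ge0.3\lambda^{-1/2}$, let $\mathcal K_\rho$ be the set of $H\in\mathcal T$ such that $\|H\|_F\le\rho$ and the spectrum of $I+H$ lies in $[1/(2M),2M]$. This set is covered by $\exp\{o(\rho^2)\}$ spectral-norm balls of radius $t$ with centers in $\mathcal K_\rho$. In case (i) this follows from the volume bound $(c/t)^K$, since $K=o(1/\lambda)$. In case (ii) we use the dual Sudakov inequality (Ledoux and Talagrand, 1991, Section 3.3). It bounds the logarithm of the covering number by $c\rho^2\{\E\|\Delta(z)\|\}^2/t^2$, where $z$ is standard normal in $\mathbb R^K$. By Wick's formula and Lemma \ref{l2}(i), $\E\tr\Delta(z)^8\lesssim K\lambda^3\to0$.

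We work on the event that $\|H\eps\|\le2\|H\|_F$ for all $H\in\mathcal T$. On it, replacing $(I+H)^{-1/2}$ by its value $D$ at the nearest center changes both sides of (\ref{low}) by at most $ct\|H\|_F$. By a union bound over the centers and over $\rho$, it suffices to show that, for fixed $D$,
\[
\Lambda_D=\sup_{H\in\mathcal K_\rho}\big(\|DH\|_F-\|DH\eps\|\big)
\]
exceeds $ct\rho$ on this event with probability $\lesssim\exp(-c_t\rho^2)$, for some $c_t>0$.

In case (ii), $\Lambda_D$ is a Lipschitz function of $\eps$ with a bounded Lipschitz constant. By (\ref{hess}), $\E\Lambda_D\lesssim\rho\,\E\|(Z(B_kD^2B_l))_{k,l}\|=o(\rho)$. Gaussian concentration gives the claim.

In case (i), $\mathcal K_\rho$ has a Frobenius net of mesh $t\rho$ and size $(3/t)^K=\exp\{o(\rho^2)\}$. So it suffices to treat a single $A=DH$. Here $\|A\|\lesssim1$ and $\|A\|_F\lesssim\rho$. Choose $\tau$ so that each event $\{|\eps_j|>\tau\}$ has probability at most $t^2$, and so that $\eps_j$ has variance at least $1-t^2$ given the complement. Let $S=\{j:|\eps_j|>\tau\}$. By Bernstein's inequality, the squared norms of the columns of $A$ indexed by $S$ sum to at most $ct^2\rho^2$, except with probability $\exp(-c_t\rho^2)$.

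Condition on such an $S$ and on $(\eps_j)_{j\in S}$. Then $\|A\eps\|$ is a convex Lipschitz function of independent variables bounded by $\tau$, and its second moment is at least $\|A\|_F^2-ct^2\rho^2$. A convex $1$-Lipschitz function of such variables deviates from its median by more than $u$ with probability at most $4\exp\{-u^2/(16\tau^2)\}$ (Talagrand, 1996). In particular, the median of $\|A\eps\|$ is within $c\tau$ of its root mean square. Since $\rho\to\infty$, the claim follows. \qed

\section{Proof of Theorem \ref{t3}}

The likelihood and the set $\mathfrak B(5/4)$ both factor over the groups. Fix a group. Let $s_a=1+e_a$ be the average of $(o_a^\top Y_i)^2$ over it, and let $(v_1,v_2,v_3)=(\alpha-\gamma,\alpha,\alpha+\gamma)$. The estimator minimizes $\sum_a(s_a/v_a+\log v_a)$ subject to $v_a\in[4/5,5/4]$.

Let $\mathcal A$ be the event that $\|e\|$ is less than a small constant. Its complement has probability at most $c\exp(-m/c)$. Thus $\mathcal A$ holds in all the groups with probability tending to one. On $\mathcal A$ the criterion is strictly convex. By the implicit function theorem, its minimizer is interior and is a smooth function of $e$.

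The stationarity equations say that $s_a-v_a=\theta c_av_a^2$ for some $\theta$, where $(c_1,c_2,c_3)=(1,-2,1)$. Put
\[
u=s_1-2s_2+s_3,\qquad z=(s_3-s_1)/2,\qquad\bar s=1+\bar e=(s_1+s_2+s_3)/3 .
\]
Taking the same three linear combinations of the equations gives $\theta=u/(6\hat\alpha^2+2\hat\gamma^2)$ and
\begin{equation}\label{exact}
\hat\alpha=\bar s-\frac{u\hat\gamma^2}{3(3\hat\alpha^2+\hat\gamma^2)},\qquad\hat\gamma=\frac z{1+2\theta\hat\alpha}.
\end{equation}
Consequently,
\[
\hat\gamma-z=-\frac{uz}3+O(\|e\|^3),\qquad\hat\alpha-\bar s=-\frac{uz^2}9\Big(1-\frac{2u}3-2\bar e\Big)+O(\|e\|^5).
\]
In both parts of the theorem, $\E\|e\|^q\lesssim m^{-q/2}$ for every $q$.

(i) By (\ref{cov}), the matrix $m\Cov(e)$ has diagonal $(2+\kappa/2,\,2+\kappa/2,\,2+\kappa)$. Its $(1,2)$ entry is $\kappa/2$, and its $(1,3)$ and $(2,3)$ entries vanish. Hence $\E uz=3\kappa/(4m)$ and $3m\Var z=3+9\kappa/8$. The variables $(\hat\gamma-z)1_{\mathcal A}$ are i.i.d.\ over the groups, with mean $-\kappa/(4m)+O(m^{-3/2})$ and variance $O(m^{-2})$. Their average, multiplied by $\sqrt N$, thus equals
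\[
-\{1+o(1)\}\frac{\kappa\sqrt N}{4m}+\oP(1),\qquad\text{where}\quad\frac{\sqrt N}m=\frac{3K}{2\sqrt N}.
\]
The classical central limit theorem for the average of $z$ completes part (i).

(ii) Now the $e_a$ are independent, with variance $2/m$ and third moment $8/m^2$. The variables $u$, $z$ and $\bar e$ are uncorrelated, with $\E u^2=12/m$ and $\E z^2=1/m$. Therefore
\[
\E uz^2=4/m^2,\qquad\E u^2z^2=12/m^2+O(m^{-3}),\qquad\E u\bar ez^2=O(m^{-3}).
\]
So $(\hat\alpha-\bar s)1_{\mathcal A}$ has mean $(-4/9+8/9)m^{-2}+O(m^{-5/2})$ and variance $O(m^{-3})$. Since $4\sqrt N/(9m^2)=K^2/N^{3/2}$ and $3m\Var\bar s=2$, part (ii) follows in the same way.

The ``if'' statements follow from Theorem \ref{t2} and Proposition \ref{p1}. \qed

\section{Proofs of Theorem \ref{t4} and Proposition \ref{p2}}

\emph{Proof of Theorem \ref{t4}.} Put $J_f=2NV_f$, and let $\Gamma_f$ be the part of $\Gamma$ that comes from fold $f$. By the balance condition, $J_f$, $\Gamma_f$, $J$ and $\Gamma$ are all comparable. Fix $f$, and scale $a$ so that $a^\top J^{-1}a=1$.

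Let $\tilde\beta=\tilde\beta_{3-f}$ and $\tilde C=C_{\tilde\beta}$. The estimator $\tilde\beta$ is unbiased, and $\Cov\tilde\beta\lesssim\Gamma^{-1}$ by (\ref{cov}). By (\ref{lev}), $\E(\tilde C-C_0)^2\lesssim\lambda I$. Thus
\[
\E\|(\tilde C-C_0)A\|_F^2\lesssim\lambda\|A\|_F^2
\]
for every $\FX$-measurable complex matrix $A$. Write $\varphi(t)=1+\int e^{{\rm i}\omega t}\hat\varphi(\omega)\,d\omega$, where $\int|\omega\hat\varphi(\omega)|\,d\omega<\infty$. We have
\[
e^{{\rm i}\omega\tilde C}-e^{{\rm i}\omega C_0}={\rm i}\int_0^\omega e^{{\rm i}(\omega-s)\tilde C}(\tilde C-C_0)e^{{\rm i}sC_0}\,ds .
\]
With $Q=\varphi(\tilde C)$ and $Q_0=C_0^{-1}$, Minkowski's inequality now gives
\begin{equation}\label{duh}
\E\|(Q-Q_0)A\|_F^2\lesssim\lambda\|A\|_F^2 .
\end{equation}

From here on, restrict all matrices to fold $f$. Let $H_Q$ be the element of the span of the $X^{(k)}$ with $\tr(QH_QQX^{(k)})=a_k$ for all $k$. Define $H_0$ in the same way from $Q_0$, so that $\|H_0\|_F\lesssim1$. The normal equations give
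\[
a^\top(\hat\beta_f-\beta_0)=Z(C_0^{1/2}QH_QQC_0^{1/2}).
\]
Subtract the equations that define $H_Q$ and $H_0$, and test the difference against $H_Q-H_0$. Since $Q$ is bounded above and below, this yields
\[
\|H_Q-H_0\|_F\lesssim\|QH_0Q-Q_0H_0Q_0\|_F\lesssim\|(Q-Q_0)H_0\|_F .
\]
By (\ref{duh}), $\E\|QH_QQ-Q_0H_0Q_0\|_F^2\lesssim\lambda$.

The matrix $Q$ is conditionally independent of the errors in fold $f$. Hence we may replace $QH_QQ$ by $Q_0H_0Q_0$ at a cost of $\OP(\sqrt\lambda)$. Writing $\ell_f$ for the part of $\ell$ from fold $f$, we obtain
\[
a^\top(\hat\beta_f-\beta_0)=2a^\top J_f^{-1}\nabla\ell_f(\beta_0)+\OP(\sqrt\lambda).
\]
Finally, $\|J^{1/2}(2J_f)^{-1}J^{1/2}-I\|\lesssim\delta_N$ and $\Cov\nabla\ell_f(\beta_0)\lesssim J$. Averaging over $f$ gives
\[
a^\top(\check\beta-\beta_0)=2a^\top J^{-1}\nabla\ell(\beta_0)+\OP(\sqrt\lambda+\delta_N),
\]
which is (\ref{lin}). Lemma \ref{l1} then gives (\ref{clt}). \qed

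\emph{Proof of Proposition \ref{p2}.} The vector $\beta_0+(NV)^{-1}\nabla\ell(\beta_0)$ solves the stationarity equations of Section S6, with the factors $v_a^2$ held at their true values. As in (\ref{exact}), its first coordinate is
\[
T=\frac1G\sum_g\Big\{\bar s_g-\frac{u_g}{147}1(\gamma_g=1/4)\Big\}.
\]
Since $\sigma_a$ is bounded, an estimator as in the proposition would be within $\oP(G^{-1/2})$ of $T$, uniformly over the allowed true values. This would remain true if the $\gamma_g$ were drawn by independent fair coins.

Given the data, the $\gamma_g$ are then independent. By the law of large numbers, there is a $c>0$ such that, with probability tending to one, at least $cG$ groups have $|u_g|\ge c$ and posterior probabilities in $[c,1-c]$. We apply the Kolmogorov--Rogozin inequality (Petrov, 1995, Chapter 2) to $GT$. It shows that the posterior probability of any interval of length $\eta\sqrt G$ is $O(\eta+G^{-1/2})$. For small $\eta$, no function of the data can therefore be within $\eta G^{-1/2}$ of $T$ with probability tending to one. \qed

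\section{Proof of Theorem \ref{t5}}

\emph{The adjustments.} Regard a given $\beta$ as the true value, and use the coordinates $x$ centered at it. The $\psi_\nu$ transform as gradients, so the left side of (\ref{adj}) becomes
\[
U(x)=x-\Psi(x)+\sum_{\nu=2}^d\psi_\nu(x).
\]
Give the order $\nu$ to $\psi_\nu$ and to each of its Taylor coefficients. Suppose that $\psi_\mu$ has been defined, as a function, for $2\le\mu<\nu$. Let $f_\nu$ be the part of order $\nu$ in
\[
\Psi(y_1+y_2+\cdots)-\sum_{2\le\mu<\nu}\{\psi_\mu(y_1+y_2+\cdots)-\psi_\mu(0)\}.
\]
Set $\psi_\nu(0)=\E f_\nu$ and $y_\nu=f_\nu-\E f_\nu$. Doing this at every $\beta$ defines the function $\psi_\nu$. By Section S4, $\psi_2=0$.

We claim that $\psi_\nu$ is a fixed linear combination of irreducible diagrams with one free index and weight at most $\lambda^{(\nu-1)/2}$. In the coordinates centered at $\beta_0$, these diagrams have $\Theta_x$ between consecutive factors, and $J(x)^{-1}$ on every line. Here $J(x)=(\tr\Theta_xB_k\Theta_xB_l)_{K\times K}$.

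To prove the claim, first differentiate a diagram of this form. Differentiating $\Theta_x$ inserts one factor $B$ into a loop. Differentiating $J(x)^{-1}$ inserts a loop with three factors into the middle of a line. Either operation adds one free index, preserves irreducibility, and multiplies the weight by $\sqrt\lambda$. So if the claim holds for $\psi_\mu$, its Taylor coefficients of positive degree are combinations of vertices of the third kind and of order $\mu$.

It follows that $f_\nu$ is a combination of trees of order $\nu$, and Lemma \ref{l3} expresses $\E f_\nu$ in the required form. For normal errors only parts of size two occur in that lemma. Hence no diagonal matrices appear, and the coefficients do not depend on $\beta$. The claim follows by induction.

\emph{Existence and expansion.} On the set $\|\Delta(x)\|\le1/10$, both $\Theta_x$ and $J(x)^{-1}$ are bounded. By Lemma \ref{l2}(iii), the Jacobian of each $\psi_\nu$ has norm $\lesssim\lambda$ there.

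The part of degree $r$ of $J(x)$ has norm at most $(r+1)\|\Delta(x)\|^r$. Hence, for $r\ge1$, the parts of degree $r$ of $\Theta_x$ and $J(x)^{-1}$ have norm at most $(c\|\Delta(x)\|)^r$. By Lemma \ref{l2}(ii), the part of degree $r$ of $\psi_\nu(x)$ has norm $\lesssim\sqrt K(c\|\Delta(x)\|)^r$.

Put $y=y_1+\dots+y_d$. By the last bound and Lemma \ref{l4}, truncating all the series in $U(y)$ at degree $12d+1$ costs $\OP(\lambda^d)$. The terms of order at most $d$ cancel by construction. The others are finitely many trees of order greater than $d$, so $\|U(y)\|=\OP(\sqrt{K\lambda^d})$ by (\ref{tree}).

By Lemma \ref{l4}, the Jacobian of $U$ is $I+\oP(1)$ on the unit ball around $y$. The contraction argument of Section S4 gives a root $\hat x$ with $\|\hat x-y\|\le2\|U(y)\|$. Together with (\ref{tree}), this yields $\ip b{\hat x-\xi}=\OP(\sqrt\lambda+\sqrt{K\lambda^d})$.

\emph{Uniqueness.} Let $\|\Delta(x)\|\le1/10$, $H=\Delta(x-\hat x)$ and $\hat\Theta=\Theta_{\hat x}$. The resolvent identity and (\ref{star}) give
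\begin{align*}
\ip{x-\hat x}{\nabla L(x)-\nabla L(\hat x)}&=\eps^\top\hat\Theta H(2\Theta_x-\Theta_xH\Theta_x)H\hat\Theta\eps-\tr H\Theta_xH\hat\Theta\\
&\ge\Big\{\frac{2.1}{1.21}-\frac1{0.9}-\oP(1)\Big\}\|H\|_F^2 .
\end{align*}
The adjustments change this quantity by $O(\lambda)\|H\|_F^2$. So $\hat x$ is the only root with $\|\Delta(x)\|\le1/10$.

Finally, let the $B_k'$ be a Frobenius-orthonormal basis of the span of the $X^{(k)}$. Then $\sum_kB_k'^2\preceq\lambda I$, and the OLS fit satisfies
\[
\tilde C-C_0=\sum_kZ(C_0^{1/2}B_k'C_0^{1/2})B_k' .
\]
Applying (\ref{op}) to the $B_k'$, with copies of $C_0^{1/2}$ inserted, gives $\|\tilde C-C_0\|=\oP(1)$. With probability tending to one, the set in the theorem therefore contains $\hat x$ and is contained in $\{\|\Delta(x)\|\le1/10\}$. \qed

\section*{References}
\begin{description}\small
\item Amari, S. (1985). \emph{Differential-Geometrical Methods in Statistics}, Springer.
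\item Anderson, T. W. (1973). ``Asymptotically efficient estimation of covariance matrices with linear structure,'' \emph{The Annals of Statistics}, 1, 135--141.
\item Bai, Z. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd Edition, Springer.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). ``Double/debiased machine learning for treatment and structural parameters,'' \emph{The Econometrics Journal}, 21, C1--C68.
\item Chiu, T. Y., Leonard, T. and Tsui, K. W. (1996). ``The matrix-logarithmic covariance model,'' \emph{Journal of the American Statistical Association}, 91, 198--210.
\item de Jong, P. (1987). ``A central limit theorem for generalized quadratic forms,'' \emph{Probability Theory and Related Fields}, 75, 261--277.
\item Dhaene, G. and Jochmans, K. (2024). ``Profile-score adjustments for incidental-parameter problems,'' manuscript.
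\item Fan, X., Lan, W., Zou, T. and Tsai, C.-L. (2022). ``Covariance model with general linear structure and divergent parameters,'' arXiv:2205.07174.
\item Firth, D. (1993). ``Bias reduction of maximum likelihood estimates,'' \emph{Biometrika}, 80, 27--38.
\item Gao, Y., Zhang, Z., Cai, Z., Zhu, X. et al.\ (2024). ``Penalized sparse covariance regression with high dimensional covariates,'' arXiv:2410.04028.
\item Gohberg, I. C. and Krein, M. G. (1970). \emph{Theory and Applications of Volterra Operators in Hilbert Space}, American Mathematical Society.
\item Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}, Academic Press.
\item He, X. and Shao, Q.-M. (2000). ``On parameters of increasing dimensions,'' \emph{Journal of Multivariate Analysis}, 73, 120--135.
\item Huber, P. J. (1973). ``Robust regression: Asymptotics, conjectures and Monte Carlo,'' \emph{The Annals of Statistics}, 1, 799--821.
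\item Koltchinskii, V. and Zhilova, M. (2021). ``Estimation of smooth functionals in normal models: Bias reduction and asymptotic efficiency,'' \emph{The Annals of Statistics}, 49, 2577--2610.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}, Springer.
\item Leonov, V. P. and Shiryaev, A. N. (1959). ``On a method of calculation of semi-invariants,'' \emph{Theory of Probability and Its Applications}, 4, 319--329.
\item Mingo, J. A. and Speicher, R. (2012). ``Sharp bounds for sums associated to graphs of matrices,'' \emph{Journal of Functional Analysis}, 262, 2272--2288.
\item Neyman, J. and Scott, E. L. (1948). ``Consistent estimates based on partially consistent observations,'' \emph{Econometrica}, 16, 1--32.
\item Petrov, V. V. (1995). \emph{Limit Theorems of Probability Theory}, Oxford University Press.
\item Portnoy, S. (1988). ``Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity,'' \emph{The Annals of Statistics}, 16, 356--366.
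\item Sartori, N. (2003). ``Modified profile likelihoods in models with stratum nuisance parameters,'' \emph{Biometrika}, 90, 533--549.
\item Schick, A. (1986). ``On asymptotically efficient estimation in semiparametric models,'' \emph{The Annals of Statistics}, 14, 1139--1151.
\item Talagrand, M. (1996). ``A new look at independence,'' \emph{The Annals of Probability}, 24, 1--34.
\item Tropp, J. A. (2012). ``User-friendly tail bounds for sums of random matrices,'' \emph{Foundations of Computational Mathematics}, 12, 389--434.
\item Zou, T., Lan, W., Li, R. and Tsai, C.-L. (2025). ``Fixed and random covariance regression analyses,'' arXiv:2501.03753.
\item Zou, T., Lan, W., Wang, H. and Tsai, C.-L. (2017). ``Covariance regression analysis,'' \emph{Journal of the American Statistical Association}, 112, 266--281.
\item Zwiernik, P., Uhler, C. and Richards, D. (2017). ``Maximum likelihood estimation for linear Gaussian covariance models,'' \emph{Journal of the Royal Statistical Society, Series B}, 79, 1269--1292.
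\end{description}

\end{document}
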